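# Exact intrinsic localized modes of both parities in a 1D nonlinear inductive transmission line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Intrinsic localized modes (ILMs) of a transmission line with nonlinear inductors have been calculated approximately and numerically for an unbiased cubic inductor. Here exact ILMs of the infinite line are shown to exist at every frequency above the plane wave spectrum, with both spatial parities and at any dc bias. Equivalently, the Page and Sievers–Takeno modes exist at every such frequency in every quartic Fermi–Pasta–Ulam chain with positive stiffness. For a general increasing inductor law the same holds up to an explicit cutoff, apart from a set of frequencies of measure zero. The modes alternate in sign, have a single-peaked voltage profile at every instant, and decay at the rate fixed by the linear dispersion relation. The proof uses a comparison principle for the charges that does not require a symmetric nonlinearity. Finally, for the unbiased cubic inductor the current ILM is narrower than the flux ILM, but it never contracts to one cell: its neighbors always carry more than 19% of the central current.

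## I. INTRODUCTION

A periodic nonlinear lattice can hold a time-periodic vibration that remains confined to a few cells. Such an intrinsic localized mode (ILM), or discrete breather, comes in two basic parities [1,2] and has been studied in many physical settings [3]. Sato, Mukaide, Nakaguchi and Sievers [4] proposed an ILM supported by the nonlinear inductors of a lumped transmission line. Using the rotating wave approximation and simulations of 50 cells, they found a site-centered mode above the plane wave spectrum whose current is more localized than its flux. They concluded that at large amplitude the nearest neighbor flux ratio tends to 0.5 and the current occupies a single cell.

The flux equation of this line is the Fermi–Pasta–Ulam (FPU) equation in strain variables, for which several exact results are known. Flach treated homogeneous potentials [5]. Aubry, Kopidakis and Kadelburg gave a variational proof that includes strictly convex quartic potentials, but in which the frequency is not prescribed [6]. James obtained both parities just above the band when a local hardening coefficient is positive, and showed that small ILMs are absent when it is negative [7]. Critical point methods give solutions of prescribed period, without their shape, under a superquadratic condition that excludes a cubic term in the potential [8]. Yoshimura and Doi obtained both parities for even potentials in the strongly localized regime [9], and Arioli and Koch validated individual solutions by computer [10]. Reference [11] states existence at all frequencies above the band. However, its Schauder argument uses a ball containing the zero solution, and its hypotheses admit the harmonic chain, so it does not establish a nonzero mode. To our knowledge, the existence of both parities over the whole frequency range has rested on numerical continuation, in particular for asymmetric potentials with negative hardening coefficient [12].

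Here we prove it, and determine the shape of the modes. Three ideas are borrowed. Invariant cones of single-peaked profiles have been used for FPU traveling waves and discrete Schrödinger solitons [13]. Locating a steady state at the threshold of decay is familiar from parabolic equations [14]. The link between ILMs and band-edge waves goes back to Ref. [15], and our criterion is an analogue of the one-dimensional condition of Berestycki and Lions [16]. The new step is a form of the lattice equations that preserves order for any increasing inductor law. It lets us work at a prescribed frequency with no small parameter and no assumption on the growth rate of the nonlinearity.

## II. EXACT SOLUTIONS TO THE FLUX EQUATIONS OF MOTION

### A. Band-edge waves and the existence criterion

Kirchhoff's laws give $C\ddot\Lambda_i=I_{i+1}-2I_i+I_{i-1}$ for the flux $\Lambda_i$ and current $I_i$ of the $i$-th inductor. Measure both from a uniform bias point, and choose units in which the top of the linear band is at frequency 1. The scaled flux $x_i$ and current $f(x_i)$ then obey

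$$\ddot x_i=\tfrac14\left[f(x_{i+1})-2f(x_i)+f(x_{i-1})\right],\qquad i\in\mathbb Z. \tag{1}$$

Throughout we assume

$$f\in C^1(\mathbb R),\quad f'>0,\quad f(0)=0,\quad f'(0)=1,\quad f(\pm\infty)=\pm\infty,$$

and we write $V(x)=\int_0^xf$. The law $I=(\Lambda+\beta\Lambda^3/n^3)/L_0$ of Ref. [4], biased at flux $\Lambda_b$, scales to

$$f(x)=x+\kappa x^2+x^3,\qquad \kappa^2=\frac{9\beta\Lambda_b^2}{n^3+3\beta\Lambda_b^2}<3. \tag{2}$$

Up to scaling, varying the bias produces every quartic FPU potential with $V''>0$. The hardening coefficient of Ref. [7] is $3-4\kappa^2$.

A *band-edge wave* is a solution $x_i=c+(-1)^iz(t)$ with $z$ nonconstant and with zero mean current, $\langle f(c+z)\rangle=0$. Brackets denote time averages. The coordinate $z$ oscillates in the even potential $U_c(z)=\frac12[V(c+z)+V(c-z)]$. Let $\Omega$ be its fundamental frequency, $E=\frac12\dot z^2+U_c(z)$ its energy, and $J=\langle\dot z^2\rangle/\Omega$ its action variable. With $x=c+z$, the virial theorem and the zero mean current give $\langle\dot z^2\rangle=\langle xf(x)\rangle$, so

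$$\Omega J-E=\tfrac12\langle xf(x)-2V(x)\rangle. \tag{3}$$

Define the cutoff

$$\omega_*=\sup E/J\le\infty,$$

where the supremum is over all band-edge waves. Call $\omega$ *exceptional* if some band-edge wave has $\Omega=\omega$ and $E=\omega J$.

**Theorem 1.** *Let $1<\omega<\omega_*$ be nonexceptional, and put $P=\pi/\omega$. For each $\sigma\in\{0,1\}$, Eq. (1) has a solution that is even in $t$, has period $2P$ and zero mean current, and has the following properties.*

*(a) Parity: $x_{-\sigma-i}(t)=x_i(t+\sigma P)$.*

*(b) Alternation: $(-1)^i\dot x_i<0$ for $0<t<P$.*

*(c) Single peak: the capacitor voltages $v_i=\int_0^t[f(x_{i+1})-f(x_i)]\,dt'$ satisfy $|v_i|>|v_{i+1}|>0$ for $i\ge-\sigma$ and $0<t<P$.*

*(d) Decay: $(\max_t|x_i|)^{1/|i|}\to1/y$ as $|i|\to\infty$, where $y>1$ solves $(1+y)^2/y=4\omega^2$.*

*(e) If $f$ is odd, then $x_i(t+P)=-x_i(t)$, and $u_i=(-1)^ix_i$ satisfies $u_i>u_{i+1}>0$ for $i\ge0$ and $|t|<P/2$.*

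The case $\sigma=0$ is the mode of Ref. [4], which is the Page mode of the FPU chain. The case $\sigma=1$ is the Sievers–Takeno mode. The next result shows how widely the criterion applies.

**Theorem 2.**

*(i) The exceptional frequencies have measure zero, and $\omega_*^2\ge\liminf_{|x|\to\infty}2V(x)/x^2$. No localized, even, $2P$-periodic solution with property (b) has $\omega<1$.*

*(ii) For the law (2), at any bias, the conclusions of Theorem 1 hold for every $\omega>1$.*

*(iii) Let $f$ be odd, and let $f(x)/x$ increase strictly on $x>0$ to a limit $\Gamma\le\infty$. Then localized solutions with properties (a), (b) and (e) exist if and only if $1<\omega^2<\Gamma$.*

Part (iii) covers cores whose inductance saturates at a finite value. Theorem 1 is proved in Secs. II B–D, and Theorem 2 in Sec. II D and the Appendix.

### B. Order-preserving charge equations

Let $g=f^{-1}$, and let $Q_i$ be the charge that has passed through inductor $i$, so that $x_i=g(\dot Q_i)$. Equation (1) follows from $\dot x_i=\frac14(Q_{i+1}-2Q_i+Q_{i-1})$. We seek $Q_i(t)=q_i(t-iP)$ with each $q_i$ odd and $2P$-periodic. With $(Rq)(t)=q(P-t)$, the problem on $[0,P]$ becomes

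$$-\frac{d}{dt}g(\dot q_i)=(Aq)_i\equiv\tfrac14\left(2q_i+Rq_{i-1}+Rq_{i+1}\right),\qquad q_i(0)=q_i(P)=0. \tag{4}$$

Conversely, the odd periodic extension of a solution of Eq. (4) solves Eq. (1). All couplings in Eq. (4) are positive.

We work with $C^1$ functions on $[0,P]$ that vanish at both ends. Set

$$s(t)=\sin\omega t,\qquad \|a\|=\sup_{0<t<P}|a|/s,\qquad \|q\|=\sup_i\|q_i\|.$$

Convergence in $C^1$ implies convergence in $\|\cdot\|$. Also, a concave function $a$ satisfies

$$a\ge(\max a)\,s/\pi. \tag{5}$$

For continuous $h$, let $a=Sh$ solve $-\frac{d}{dt}g(\dot a)=h$ with $a(0)=a(P)=0$. Explicitly,

$$\dot a=f\Big(c_0-\int_0^th\Big),$$

where $\int_0^P\dot a=0$ determines a unique $c_0$, and $|c_0|\le\int_0^P|h|$. Thus $S$ is continuous from $C^0$ to $C^1$ and sends bounded sets to sets bounded in $C^2$. If $h\ge0$, then $Sh$ is concave.

**Lemma 1.** *If $h\ge\tilde h$ and $h\not\equiv\tilde h$, then $Sh-S\tilde h\ge\epsilon s$ for some $\epsilon>0$.*

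*Proof.* Put $a=Sh$ and $b=S\tilde h$. The function $g(\dot a)-g(\dot b)$ is nonincreasing and not constant. It has the same sign as $\dot a-\dot b$, whose integral is zero. Hence $\dot a-\dot b$ is positive at $0$, is negative at $P$, and changes sign only once. ∎

Solutions of Eq. (4) are the fixed points of the map

$$(Tq)_i=S(Aq)_i.$$

This map preserves order and commutes with lattice translations. Applying Lemma 1 to the identity $S[\mu\omega^2g'(\mu\omega\cos\omega t)\,s]=\mu s$ gives two estimates.

*Small data.* Since $\omega^2g'(0)>1$ and $\|Aq\|\le\|q\|$, there are $\delta>0$ and $\theta<1$ such that

$$\|Tq\|\le\theta\|q\|\quad\text{if } q\ge0 \text{ and } \|q\|\le\delta. \tag{6}$$

*Large data.* For every $\mu>0$ there is a $\mu'$ such that, for $q\ge0$,

$$q_j\ge\mu's\quad\Longrightarrow\quad (Tq)_{j-1},\ (Tq)_j,\ (Tq)_{j+1}\ge\mu s. \tag{7}$$

The map also preserves a single-peaked shape. Put $\ell=2-\sigma$, and let $\mathcal K_\sigma$ be the set of sequences with

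$$q_i\ge0,\qquad q_{-\sigma-i}=q_i,\qquad e_i\equiv q_i-q_{i+\ell}\ge0\quad(i\ge0).$$

Symmetry gives $e_{-1}=0$. Therefore

$$(Aq)_i-(Aq)_{i+\ell}=\tfrac14(2e_i+Re_{i-1}+Re_{i+1})\ge0\qquad(i\ge0), \tag{8}$$

and $T\mathcal K_\sigma\subset\mathcal K_\sigma$.

Next we introduce a quantity that decreases under $T$. Let $G(I)=\int_0^Ig\ge0$, and define

$$W(a,b)=\int_0^P\left[\tfrac12G(\dot a)+\tfrac12G(\dot b)-\tfrac18(a+Rb)^2\right]dt=W(b,a).$$

For finitely supported $q$, define the action $\mathcal W(q)=\sum_iW(q_i,q_{i+1})$. A sequence of spatial period two is written as a pair $(a,b)$. For such a sequence all sums run over one period, so that $\mathcal W=2W(a,b)$. In both cases

$$\mathcal W(q)=\sum_i\int_0^PG(\dot q_i)\,dt-\tfrac12(q\,|\,Aq),$$

where $(\cdot|\cdot)$ is the $L^2$ product summed over sites. In this product $A$ is symmetric and nonnegative.

Put $p=Tq$. Integration by parts gives $\sum_i\int g(\dot p_i)(\dot q_i-\dot p_i)=(Aq\,|\,q-p)$, and hence

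$$\mathcal W(q)-\mathcal W(p)=\sum_i\int_0^PD(\dot q_i,\dot p_i)\,dt+\tfrac12\big(q-p\,|\,A(q-p)\big). \tag{9}$$

Here $D(I,I')=G(I)-G(I')-g(I')(I-I')$ is positive unless $I=I'$. So $T$ strictly lowers the action, except at a fixed point.

**Lemma 2.** *A nonzero fixed point $(a,b)\ge0$ of spatial period two is a band-edge wave with $\Omega=\omega$ and $W(a,b)=P(\omega J-E)$. If $\omega<\omega_*$, there is a function $a_*\ge0$ with $W(a_*,a_*)<0$.*

*Proof.* At such a fixed point $a,b\ge\epsilon s$ by Lemma 1, and $\dot x_0=-\dot x_1=-\frac12(a+Rb)$. Thus $x_i=c+(-1)^iz$ with $\dot z<0$ on $(0,P)$, which gives $\Omega=\omega$. The mean current vanishes because $\int\dot a=0$. Since $G(f(x))=xf(x)-V(x)$, we have

$$W/P=\langle xf-V\rangle-\tfrac12\langle\dot z^2\rangle=\omega J-E.$$

For the second statement, choose a band-edge wave with $E>\omega J$, of any frequency $\Omega$, with $z$ maximal at $t=0$. On $[0,\pi/\Omega]$ the charge $Q=\int_0^tf(c+z)$ is concave, vanishes at both ends, and satisfies $Q(t)+Q(\pi/\Omega-t)=-2\dot z$. Put $\nu=\Omega/\omega$ and $a_*(t)=\nu Q(t/\nu)$. Then

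$$\frac{W(a_*,a_*)}{P}=\langle xf-V\rangle-\tfrac12\nu^2\langle\dot z^2\rangle=\tfrac12(3\nu-\nu^3)\,\omega J-E\le\omega J-E<0.\quad∎$$

### C. Threshold construction

Let $q\ge0$ be finitely supported or of period two. We say that $q$ *decays* if $\|T^kq\|\to0$. By Eq. (6), this happens exactly when $\|T^kq\|<\delta$ for some $k$. Any nonnegative sequence below a decaying one also decays.

For a decaying sequence the norm eventually falls geometrically, while the number of terms in $\mathcal W(T^kq)$ grows at most linearly. Since $G\ge0$, Eq. (9) gives

$$q\text{ decays}\quad\Longrightarrow\quad\mathcal W(q)\ge0. \tag{10}$$

*Step 1: a uniform bound.* Let $\psi$ equal $a_*$ on $N$ consecutive sites and zero elsewhere. For large $N$,

$$\mathcal W(\psi)=(N-1)W(a_*,a_*)+2W(a_*,0)<0,$$

so $\psi$ does not decay. Now let $q\ge0$ have concave components. If one component has a sufficiently large maximum, then Eq. (5) and $N$ applications of Eq. (7) place $T^Nq$ above a translate of $\psi$. Hence there is a constant $M$ such that every decaying sequence with concave components satisfies $q_i\le M$ for all $i$.

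*Step 2: the threshold orbit.* Let $\phi\in\mathcal K_\sigma$ equal $s$ at the sites $0$ and $-\sigma$, and zero elsewhere. The values $\lambda\ge0$ for which $\lambda\phi$ decays form a relatively open interval. By Eq. (6) and Step 1 it is $[0,\lambda_*)$ with $0<\lambda_*\le M$.

Put $q^k=T^k(\lambda_*\phi)\in\mathcal K_\sigma$. This orbit does not decay, so its shape implies

$$\max\big(\|q_0^k\|,\|q_1^k\|\big)=\|q^k\|>\delta.$$

Letting $\lambda\uparrow\lambda_*$ shows that $q_i^k\le M$. The functions $q_i^k$ are therefore bounded in $C^2$, uniformly in $i$ and $k$.

The orbit has one further property:

$$0\le\chi\le q^k,\quad \chi\text{ finitely supported}\quad\Longrightarrow\quad\mathcal W(\chi)\ge0. \tag{11}$$

Indeed, $q^k$ has finitely many nonzero components, each at least a positive multiple of $s$. For any $0<\nu<1$ we thus have $\nu\chi\le T^k(\lambda\phi)$ when $\lambda<\lambda_*$ is close enough to $\lambda_*$. So $\nu\chi$ decays. Equation (11) follows from Eq. (10) on letting $\nu\to1$.

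*Step 3: a fixed point.* Choose a subsequence $q^{k_j}$ that converges in $C^1$ at every site. Its limit $q$ lies in $\mathcal K_\sigma$ and is nonzero. By Eq. (11), $\mathcal W(q^k)$ is bounded below, so its decrements tend to zero. Equation (9) then gives $Tq=q$.

By Lemma 1 positivity spreads from site to site, so $q_i\ge\epsilon_is$ with $\epsilon_i>0$ for every $i$. Consequently, if $0\le\chi\le q$ is finitely supported and $0<\nu<1$, then $\nu\chi\le q^{k_j}$ for large $j$. Hence Eq. (11) also holds with $q$ in place of $q^k$.

*Step 4: localization.* By monotonicity and compactness, $q_{2i}\downarrow a$ and $q_{2i+1}\downarrow b$ in $C^1$ as $i\to+\infty$. The pair $(a,b)$ is a fixed point. Suppose that it is nonzero, so that $a,b\ge\epsilon s$. For $\nu\ge1$, let $B_\nu$ be the set of pairs lying between $0$ and $\nu(a,b)$.

Take any pair $(a',b')\in B_1$ and repeat it on the sites $0,\dots,2N-1$. The resulting sequence lies below $q$ and has action $(2N-1)W(a',b')+O(1)$. So $W\ge0$ on $B_1$. Since $\omega$ is not exceptional, Lemma 2 then gives

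$$W(a,b)>0. \tag{12}$$

We claim that $W\ge0$ on $B_\nu$ for some $\nu>1$. Otherwise there are pairs $\zeta^n\in B_{1+1/n}$ with $W(\zeta^n)<0$. Their images $T\zeta^n$ also have negative action, so $\|T\zeta^n\|>\delta$ by Eqs. (6) and (10). A subsequence of these images converges in $C^1$ to a pair $\zeta\ne0$ with

$$W(\zeta)\le0,\qquad 0\le\zeta\le T(a,b)=(a,b).$$

Because $T\zeta\in B_1$, we obtain $0\le W(T\zeta)\le W(\zeta)\le0$. So $\zeta$ is a nonzero fixed point with zero action. By Lemma 2 this makes $\omega$ exceptional, a contradiction that proves the claim.

Choose an even $L$ such that $(q_L,q_{L+1})\in B_{(1+\nu)/2}$. For large $j$ we have $(q_L^{k_j},q_{L+1}^{k_j})\in B_\nu$. Since $q^{k_j}\in\mathcal K_\sigma$, it follows that

$$W(q_i^{k_j},q_{i+1}^{k_j})\ge0\qquad\text{for all } i\ge L,$$

and likewise in the mirror tail. The finitely many central terms are uniformly bounded, and the total action is at most $\mathcal W(q^0)$. Fatou's lemma therefore gives

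$$\sum_{i\ge L}W(q_i,q_{i+1})<\infty.$$

But the terms of this series tend to $W(a,b)>0$. This contradiction shows that $(a,b)=0$, so $q$ is localized.

### D. Shape and frequency range

Property (a) is the symmetry of $\mathcal K_\sigma$. Property (b) follows from $\dot x_i(t+iP)=-(Aq)_i(t)<0$ on $(0,P)$.

Since $q$ is positive and localized, some $e_i$ with $i\ge0$ is nonzero. Equation (8) and Lemma 1 then make $e_i$ positive on $(0,P)$ for every $i\ge0$. For either parity this gives $q_i>q_{i+2}$ when $i\ge-\sigma$. The difference $|v_i|-|v_{i+1}|$ equals $q_i-q_{i+2}$ for even $i$ and $R(q_i-q_{i+2})$ for odd $i$. This proves (c).

If $f$ is odd, $S$ commutes with $R$, so all iterates satisfy $Rq_i=q_i$. The inequalities $d_i\equiv q_i-q_{i+1}\ge0$ for $i\ge0$ are then preserved for $\sigma=0$ as well, because

$$(Aq)_0-(Aq)_1=\tfrac14(d_0+d_1).$$

They become strict in the limit by the argument just given. Property (e) now follows from $u_i=g(\dot q_i)=\int_t^{P/2}(Aq)_i\,dt'$.

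To find the decay rate, consider any localized, even, $2P$-periodic solution with property (b). Define the first harmonics

$$\xi_i=(-1)^i\int_0^Px_i\cos\omega t\,dt,\qquad \eta_i=(-1)^i\int_0^Pf(x_i)\cos\omega t\,dt.$$

Equation (1) gives the exact relation

$$4\omega^2\xi_i=\eta_{i-1}+2\eta_i+\eta_{i+1}. \tag{13}$$

Integration by parts gives $\omega\xi_i=\int|\dot x_i|s$ and $\omega\eta_i=\int f'(x_i)|\dot x_i|s$. Both quantities are positive, and $\xi_i/\eta_i\to1$.

If $\omega<1$, Eq. (13) makes the positive sequence $\eta_i$ eventually concave, so it cannot tend to zero. This proves the nonexistence statement in Theorem 2(i).

If $\omega>1$, then $\eta_{i+1}+\eta_{i-1}=[y+y^{-1}+o(1)]\eta_i$. Poincaré's theorem [17] states that, for a positive solution of such a recurrence, $\eta_{i+1}/\eta_i$ tends to $y$ or to $1/y$. Localization selects $1/y$. For our solution $\eta_i=\omega\int q_is$, which is comparable to $\max q_i$ by Eq. (5). Also $\max|x_i|\le\int_0^P(Aq)_i$, because $x_i$ vanishes somewhere, while $\eta_i\le\mathrm{const}\cdot\max|x_i|$. This proves (d) and completes the proof of Theorem 1.

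Under the hypotheses of Theorem 2(iii), $xf(x)>2V(x)$ for $x\neq0$. By Eq. (3) there are no exceptional frequencies, and the bound $\omega_*^2\ge\Gamma$ from the Appendix gives existence. Conversely, property (e) implies $\xi_i<\eta_i<\Gamma\xi_i$. At a maximum of $\eta_i$, Eq. (13) then gives $\omega^2<\Gamma$. If $\omega\le1$, it makes $\eta_i$ concave, which is impossible. This proves Theorem 2(iii).

## III. DISCUSSION

We can now compare the flux and current ILMs without the rotating wave approximation. For any law in Theorem 2(iii), property (e) gives

$$\frac{f(u_i)}{f(u_0)}<\frac{u_i}{u_0}\qquad(i\ge1,\ |t|<P/2).$$

The compression reported in Ref. [4] therefore holds at every site and every frequency. The limiting values given there, however, need correction.

**Theorem 3.** *Let $f(x)=x+x^3$, and consider any solution with the properties in Theorem 1 for $\sigma=0$. For every $\omega>1$ and $|t|<P/2$,*

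$$u_1/u_0>0.5825,\qquad f(u_1)/f(u_0)>0.1976.$$

*For all sufficiently large $\omega$, one also has $u_1/u_0<0.583$, and the ratio of the peak currents is less than $0.1982$.*

*Proof.* Write $f_i=f(u_i)$. On $[0,P/2]$,

$$-4\ddot u_i=f_{i-1}+2f_i+f_{i+1},\qquad \dot u_i(0)=u_i(P/2)=0,\qquad u_{-i}=u_i.$$

We use the polynomial $F(r)=2r^4-2r^3+2r-1$. It increases on $[0,1]$ and satisfies

$$F(0.5825)<0,\quad F(0.583)>0.0007,\quad F(0.59)>0.011,\quad F(2/3)>1/8.$$

For the lower bound, let $r=\inf u_1/u_0$ and $r'=(1+2r^3)/(2+2r^3)$. Since $f_1\ge r^3f_0$, the function $u_1-r'u_0$ is concave. It has zero slope at $0$ and vanishes at $P/2$, so it is nonnegative. Thus $r\ge r'$, which is the inequality $F(r)\ge0$. Hence $r>0.5825$ and $f_1/f_0\ge r^3>0.1976$.

For the upper bound, put $\alpha=u_0(0)$. Equation (13) gives $\eta_0/2\le\omega^2\xi_0\le\eta_0$. Together with the concavity of $u_0$, this yields $\omega^2-1\le\alpha^2\le\mathrm{const}\cdot\omega^2$. Any sequence of solutions with $\omega\to\infty$ therefore has a subsequence along which $u_i(\tau/\omega)/\omega\to w_i(\tau)$ in $C^2[0,\pi/2]$ for each $i$. The limit satisfies

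$$-4w_i''=w_{i-1}^3+2w_i^3+w_{i+1}^3,\qquad w_0(0)\ge1.$$

Since $w_0$ is concave, $w_0'(\pi/2)<0$. The ratios $\rho_i=w_i/w_0$ thus extend continuously to $[0,\pi/2]$, and $u_i/u_0\to\rho_i$ uniformly. Put $X=\max\rho_1$ and $Y=\max\rho_2$.

We first show that $Y<1$. The difference $d=u_0-u_2$ obeys $-4\ddot d\ge2(f_0-f_2)$, while $-\ddot u_0\le f_0$. The identity $\int u_0\ddot d=\int d\,\ddot u_0$ then gives

$$\int_0^{P/2}\frac{d(t)}{d(0)}\,u_0\left(1+u_0^2-u_0u_2-u_2^2\right)dt\ge0.$$

By concavity, $1-2t/P\le d(t)/d(0)\le1$. If $w_2\equiv w_0$, the integral would therefore be negative for large $\omega$. So $w_0-w_2$ is a nonzero, nonnegative concave function with zero slope at $0$, and $Y<1$.

Next, direct differentiation gives

$$4\,(w_0^2\rho_i')'=w_0^4\left[\rho_i(2+2\rho_1^3)-\rho_{i-1}^3-2\rho_i^3-\rho_{i+1}^3\right].$$

The quantity $w_0^2\rho_i'=w_0w_i'-w_iw_0'$ vanishes at both endpoints and at interior maxima of $\rho_i$. The bracket is therefore nonpositive at any maximum of $\rho_i$, since otherwise that point would be a strict local minimum. Taking $i=1$ and $i=2$, and using $\rho_3\le\rho_2$, we obtain

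$$F(X)\le Y^3,\qquad 2Y-3Y^3\le\rho^3(1-2Y)\quad\text{for some }\rho\in[Y,X].$$

If $Y\ge1/2$, the second inequality implies $Y(1-Y)(1+Y-Y^2)\le0$, which contradicts $Y<1$. So $Y<1/2$, and then

$$Y\le\frac{X^3}{2-3Y^2+2X^3}.$$

Using this bound and $F(X)\le Y^3$ alternately gives

$$X<\tfrac23,\quad Y<0.161,\quad X<0.59,\quad Y<0.0881,\quad X<0.583.$$

The peak current ratio tends to $\rho_1(0)^3<0.1982$. The original sequence was arbitrary, so the theorem follows. ∎

The three-equation approximation of Ref. [4] is consistent with this result, since its large amplitude limit reduces to $F(r)=0$. The value 0.5 belongs to the approximate *displacement* pattern $(-\frac12,1,-\frac12)$ of the Sievers–Takeno mode. The flux corresponds instead to *strain*, and the familiar approximate Page pattern $(\frac16,-1,1,-\frac16)$ has strain ratio $7/12\approx0.583$.

## IV. SUMMARY AND CONCLUSIONS

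A lossless line with cubic inductors supports exact ILMs of both parities at every frequency above its linear band, whatever the dc bias. This includes the range $3/4<\kappa^2<3$, where no small ILMs exist near the band edge and the two families had been followed numerically [12]. For a general increasing law, existence is reduced to a condition on a single oscillator, the band-edge wave. If the inductive energy grows faster than quadratically, this condition holds at almost every frequency above the band. For the unbiased cubic line the current ILM is narrower than the flux ILM, but at large amplitude each nearest neighbor still carries about one fifth of the central current.

We have not proved uniqueness or stability of these modes. For a general law, the argument also leaves existence undecided at $\omega=1$, at exceptional frequencies, and for $\omega\ge\omega_*$.

## APPENDIX

This Appendix completes the proof of Theorem 2.

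*General law.* For $E>V(c)$, let $2\pi J(c,E)$ be the area enclosed by the curve $\frac12\dot z^2+U_c(z)=E$ in the $(z,\dot z)$ plane. The energy is a $C^2$ function of $(z,\dot z,c)$ whose radial derivative is positive away from the origin. The implicit function theorem in polar coordinates shows that $J$ is $C^2$. Differentiating the area gives

$$\partial_EJ=1/\Omega,\qquad \partial_cJ=-\langle f(c+z)\rangle/\Omega.$$

Band-edge waves are thus the points where $\partial_cJ=0$. If $\omega$ is exceptional, then $1/\omega$ is a critical value of $J/E$. By Sard's theorem [18], the critical values of a real $C^2$ function of two variables have measure zero.

For fixed $E>0$, the function $J$ is positive on the bounded interval where $V(c)<E$ and tends to zero at its ends. Its maximum is therefore a band-edge wave of energy $E$. Now let $0<\Gamma'<\liminf2V(x)/x^2$. Then $U_c(z)\ge\frac12\Gamma'z^2-C'$ for a constant $C'$ independent of $c$, so $J\le(E+C')/\sqrt{\Gamma'}$. Letting $E\to\infty$ gives $\omega_*^2\ge\Gamma'$. This completes part (i).

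*Cubic law.* For Eq. (2), part (i) gives $\omega_*=\infty$. By Eq. (3), it remains to show that a band-edge wave with

$$\left\langle\tfrac13\kappa x^3+\tfrac12x^4\right\rangle=0 \tag{A1}$$

must have $\Omega<1$. There is no such wave for $\kappa=0$, and the reflection $x\to-x$ lets us take $\kappa>0$.

Put $m_2=\langle z^2\rangle>0$ and $m_4=\langle z^4\rangle$. The odd moments of $z$ vanish, so the condition of zero mean current reads

$$f(c)+(\kappa+3c)\,m_2=0.$$

This forces $c<0$ and $0<\kappa+3c<\kappa$. Put $\gamma=-\kappa c>0$. Since $\kappa^2<3$,

$$c^2>\gamma^2/3,\qquad 3m_2>-\kappa f(c)>\gamma\left(1-\gamma+\gamma^2/3\right). \tag{A2}$$

Equation (A1) gives

$$m_4=-\tfrac23\kappa c^3-2\kappa cm_2-c^4-6c^2m_2.$$

The oscillator equation is $\ddot z=-f'(c)z-z^3$, so Wirtinger's inequality gives $\Omega^2m_2\le\langle\dot z^2\rangle=f'(c)m_2+m_4$. Substituting for $m_4$ and using Eq. (A2),

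$$(\Omega^2-1)\,m_2\le-c^2\left(3m_2-\tfrac23\gamma+c^2\right)<-\tfrac13c^2\gamma(1-\gamma)^2\le0.$$

Hence $\Omega<1$. No frequency above the band is exceptional, which proves part (ii).
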